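\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\Large\bf Complete CSM constraints on $t\bar tH$, $t\bar tZ$, $t\bar bW^-$
production in gluon-gluon and photon-photon collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
{\bf Abstract}
\end{center}

We determine which high energy cross sections for a top or bottom quark pair
and one boson are compatible with the Composite Standard Model (CSM) concept,
for arbitrary form factors. In gluon-gluon collisions ten cross sections obey
four linear relations and two triangle conditions, which imply a sum rule
requiring no polarization measurement. In photon-photon collisions only the
equality of $H$ and $Z_L$ production remains. We prove that these constraints
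are complete: all continuous, charge and reflection symmetric distributions
which satisfy them are reproduced, to any accuracy, by local gauge invariant
interactions. The results hold at Born level and at wide angles, up to
corrections quadratic in the Higgs vacuum expectation value.

\section{INTRODUCTION}

The CSM concept of Renard \cite{R1,R2,R3} supposes that the Higgs boson and the
top quark are composite, while the gauge structure and the Goldstone
equivalence of the Standard Model (SM) survive. In ref.\cite{R1} it was applied
to $gg,\gamma\gamma\to t\bar tH$, $t\bar tZ$, $t\bar bW^-$. The SM vertices were
multiplied by test functions of the total energy, and several choices,
classified as CSM conserving or violating, gave visibly different cross
sections. Such a comparison leaves a basic question open. If a deviation is
measured, can one decide whether \emph{any} CSM conserving set of form factors
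reproduces it?

Momentum dependent Higgs and top vertices have since been studied in composite
models \cite{BB} and made gauge invariant with Wilson lines \cite{BPR}. This
gauge completion is not unique, so the three-point functions alone do not fix
the predictions. The energy growth of top amplitudes was classified at dimension
six in \cite{MMM}. The works closest to ours concern ``electroweak restoration''
\cite{HLLL,CH,LLM}. Ratios such as $\sigma(W_LZ_L)/\sigma(W_LH)$ tend to one in
the SM \cite{CH} and with dimension-six operators, but need not do so when the
Higgs boson is an independent singlet \cite{LLM}. These are necessary conditions,
obtained for two-body final states in fermion-antifermion annihilation. To our
knowledge no set of such conditions has been shown to be complete.

In this paper we answer the above question with conditions which are necessary
and sufficient. They hold to all orders in the ratio of the energy to the
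compositeness scale, and they cover transverse as well as longitudinal bosons.
To close the system we add the photon and $b\bar b$ channels to those of
\cite{R1}.

The tools are known. Isospin relations between cross sections go back to
Shmushkevich \cite{Shm}. Our longitudinal relations have the same origin as the
$1:1:2$ branching ratios of a heavy singlet quark \cite{PPP}. Relations between
$W$, $Z$ and photon rates were derived for the diboson decays of a singlet
resonance in \cite{singlet}. We also use the correspondence between polynomial
amplitudes and local operators \cite{onshell}. What is new is the exact allowed
domain for these processes, the resulting unpolarized tests, and the proof that
no further constraint exists.

\medskip
Contents: Sect.2 defines CSM conservation and derives the constraints. Sect.3
constructs form factors which fill the whole allowed domain. Sect.4 gives the
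practical tests and applies them to vertex factors of the type used in
\cite{R1}. Sect.5 summarizes the results and their limits.

\section{TREATMENT OF THE $gg,\gamma\gamma\to q\bar q'+{}$BOSON PROCESSES}

\head{Kinematics and cross sections}

We label the beams $1,2$, the quark $3$, the antiquark $4$ and the boson $5$.
All momenta are counted as outgoing, $s_{ij}=(k_i+k_j)^2$ and $s=s_{12}$.
Let $\Omega$ be a compact part of the massless physical region of the $s_{ij}$
on which none of them vanishes. It may cover any finite range of energies.
A point of $\Omega$ defines massive kinematics if one keeps $s$ and multiplies
the three final center of mass momenta by a common factor, which is a smooth
function of the squared masses.

Quark mixing is neglected. For each type of beam we consider ten differential
cross sections, summed over quark spins and colours:
\begin{equation}
\sigma^q_H,\quad \sigma^q_{Z_L},\quad \sigma^q_{Z_T},\quad \sigma^q_\gamma
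\quad (q=t,b),\qquad \sigma_{W_L},\quad \sigma_{W_T}.
\end{equation}
Here $\sigma^q_X$ refers to $q\bar qX$, and $\sigma_{W_{L,T}}$ is the average of
$t\bar bW^-_{L,T}$ and $b\bar tW^+_{L,T}$. We write $s_W,c_W$ for the sine and
cosine of the weak angle, and $v$ for the Higgs vacuum expectation value.

\head{CSM conservation}

We call a model CSM conserving if it has the following two properties.

\smallskip
--- (i) \emph{Gauge structure.} Its amplitudes are the Born amplitudes of an
$SU(3)\times SU(2)\times U(1)$ invariant effective action for the SM fields, in
which $H$ and the Goldstone bosons form one doublet $\Phi=(G^+,\phi^0)$, with
$\phi^0=(v+H+iG^0)/\sqrt2$. The vertices may have any number of legs and any
momentum dependence, including absorptive parts. There are no new light states.

\smallskip
--- (ii) \emph{Goldstone equivalence.} At fixed couplings and compositeness
scale, with $m_H\propto v$, the helicity amplitudes on $\Omega$ are smooth in
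$v$ and in the momenta near $v=0$. At $v=0$ they equal, up to phases, those of
the unbroken theory with $Z_L,W^\pm_L$ replaced by $G^0,G^\pm$.

\smallskip
For the SM supplemented by finitely many local gauge invariant operators, (ii)
is the equivalence theorem \cite{ET}. The definition gives a precise form to the
two properties named in \cite{R1}. It is stricter than the cancellation
conditions between vertex factors used there, as Sect.4 will show.

The element $-1$ of $SU(2)$ leaves the action invariant, changes $v$ into $-v$,
and multiplies each one-particle state by a sign. Every cross section is
therefore even in $v$, and (ii) gives
\begin{equation}
\sigma(v)=\sigma(0)+O(v^2) \label{even}
\end{equation}
uniformly on $\Omega$. The remainder contains mass corrections $m^2/s_{ij}$ and
model dependent coupling shifts. Its order cannot be improved, since the operator
$(\Phi^\dagger\Phi)\bar Q\tilde\Phi t_R$ shifts the $Htt$ coupling relative to
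$m_t/v$ at order $v^2$. In the rest of this section we set $v=0$.

\head{$H$, $Z_L$, $W_L$ production in gluon-gluon collisions}

Two gluons form an isospin singlet of zero hypercharge, so the final state must
be one too. Let $Q=(t_L,b_L)$, and let $\bar q_{L,R}$ be the antiparticle of
$q_{L,R}$. With a scalar doublet, exactly one of the two quarks must be a
doublet. Hypercharge then selects either $\Phi$ or its conjugate, and the two
doublets have a single invariant coupling. The possible final states are thus
\begin{equation}
\begin{array}{c|cc}
\text{amplitude}&\text{neutral scalar}&\text{charged scalar}\\ \hline
x_t& t_R\,\bar t_L\,\bar\phi^0 & t_R\,\bar b_L\,G^-\\
y_t& t_L\,\bar t_R\,\phi^0 & b_L\,\bar t_R\,G^+\\
x_b& b_R\,\bar b_L\,\phi^0 & b_R\,\bar t_L\,G^+\\
y_b& b_L\,\bar b_R\,\bar\phi^0 & t_L\,\bar b_R\,G^-
\end{array}\label{table}
\end{equation}
The two states of a row are the two terms of the singlet, and have the same
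amplitude up to a sign. Each symbol stands for the list of amplitudes over the
remaining helicities and colours, normalized so that its squared norm is a
cross section.

For given quark chiralities only one of $\phi^0,\bar\phi^0$ is produced, and it
contains $H$ and $G^0$ with probability $1/2$ each. Hence
$\sigma^q_H=\sigma^q_{Z_L}=(|x_q|^2+|y_q|^2)/2$. The $W^-_L$ and $W^+_L$ cross
sections are $|x_t|^2+|y_b|^2$ and $|y_t|^2+|x_b|^2$. We obtain
\begin{align}
\sigma^q_{Z_L}&=\sigma^q_H\qquad(q=t,b),\label{A}\\
\sigma_{W_L}&=\sigma^t_H+\sigma^b_H .\label{B}
\end{align}

\head{$\gamma$, $Z_T$, $W_T$ production in gluon-gluon collisions}

There are four singlets with a gauge boson. They are $Q\bar QW^I$ with amplitude
$w\,\tau^I$ (the $\tau^I$ are Pauli matrices), $Q\bar QB$ with amplitude $u$,
and $q_R\bar q_RB$ with amplitudes $r_t,r_b$. Put
\begin{equation}
A=|w|^2,\qquad B_q=|u|^2+|r_q|^2,\qquad C={\rm Re}\,(u^\dagger w),
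\end{equation}
and $\eta_t=1$, $\eta_b=-1$. With $Z=c_WW^3-s_WB$ and $\gamma=s_WW^3+c_WB$ one
finds
\begin{equation}
\begin{aligned}
\sigma^q_{Z_T}&=c_W^2A+s_W^2B_q-2\eta_qs_Wc_WC,\\
\sigma^q_{\gamma}&=s_W^2A+c_W^2B_q+2\eta_qs_Wc_WC,\\
\sigma_{W_T}&=2A.
\end{aligned}\label{ABC}
\end{equation}
By the Cauchy-Schwarz inequality the two matrices
\begin{equation}
N_q=\begin{pmatrix}A&\eta_qC\\ \eta_qC&B_q\end{pmatrix}
\end{equation}
are positive semidefinite. We claim that five non-negative cross sections have
the form (\ref{ABC}), with both $N_q$ positive semidefinite, if and only if
\begin{equation}
\sum_{q=t,b}\left(c_W^2\sigma^q_{Z_T}-s_W^2\sigma^q_\gamma\right)
=(c_W^2-s_W^2)\,\sigma_{W_T}\label{C}
\end{equation}
and, for $q=t$ and $q=b$,
\begin{equation}
\left|c_W\sqrt{\sigma^q_{Z_T}}-s_W\sqrt{\sigma^q_\gamma}\right|
\le\sqrt{\sigma_{W_T}/2}\le
c_W\sqrt{\sigma^q_{Z_T}}+s_W\sqrt{\sigma^q_\gamma}.\label{D}
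\end{equation}

Indeed, the system (\ref{ABC}) is equivalent to $A=\sigma_{W_T}/2$ and
\begin{equation}
\begin{aligned}
B_q&=\sigma^q_{Z_T}+\sigma^q_\gamma-A,\\
2\eta_qs_Wc_WC&=(c_W^2-s_W^2)A-c_W^2\sigma^q_{Z_T}+s_W^2\sigma^q_\gamma .
\end{aligned}\label{inv}
\end{equation}
The two values of $C$ agree exactly when (\ref{C}) holds. Next rotate $N_q$ to
the basis $(c_W,-s_W)$, $(s_W,c_W)$. Its diagonal elements become
$\sigma^q_{Z_T},\sigma^q_\gamma$, and its off-diagonal element $\rho_q$ satisfies
\[
A=c_W^2\sigma^q_{Z_T}+s_W^2\sigma^q_\gamma+2s_Wc_W\rho_q .
\]
Positivity means $\rho_q^2\le\sigma^q_{Z_T}\sigma^q_\gamma$, which is (\ref{D}).

\head{Photon-photon collisions}

Two photons contain isospins $0$, $1$ and $2$, but they have $T^3=Y=0$.
Conservation of $T^3$ still restricts the states with a neutral scalar to those
listed in (\ref{table}). Eq.(\ref{A}) therefore remains valid.

\head{The allowed domains}

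Let $K_{gg}$ be the set of ten non-negative numbers obeying (\ref{A}),
(\ref{B}), (\ref{C}) and (\ref{D}). Let $K_{\gamma\gamma}$ be the set of ten
non-negative numbers obeying (\ref{A}). Together with (\ref{even}) we have
proved the following.

\medskip\noindent{\bf Theorem 1.} {\it In every CSM conserving model, and at
every point of $\Omega$, the gluon-gluon cross sections lie within $O(v^2)$ of
$K_{gg}$, and the photon-photon cross sections within $O(v^2)$ of
$K_{\gamma\gamma}$.}\medskip

Both sets are convex cones; for $K_{gg}$ this follows from the description by
the matrices $N_q$. The constraints therefore also hold after integration over
any bin or beam spectrum, provided that the same weight is used in all channels.

\section{GENERAL TEST FORM FACTORS}

We now prove the converse. Take $\Omega$ symmetric under $1\leftrightarrow2$ and
under $3\leftrightarrow4$. We call a distribution \emph{symmetric} if it is a
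function of the $s_{ij}$ invariant under these two exchanges. This amounts to
averaging over charge asymmetries and over the sign of the triple product of the
momenta. By convexity, Theorem 1 applies to the averaged distributions.

\medskip\noindent{\bf Theorem 2.} {\it Choose any two continuous symmetric maps
from $\Omega$ to $K_{gg}$ and to $K_{\gamma\gamma}$, and any $\epsilon>0$.
There is a hermitian Lagrangian, made of the SM and of finitely many local gauge
invariant operators, whose twenty cross sections at $v=0$ differ from the chosen
ones by less than $\epsilon$ everywhere on $\Omega$. Its two- and three-point
Born vertices are those of the SM, also for $v\neq0$.}\medskip

The proof first suppresses the SM amplitudes on $\Omega$ and then builds the
required ones.

\head{Operators and amplitudes}

We use the following result \cite{onshell}. Take a polynomial in the spinor
brackets $\langle ij\rangle$, $[ij]$ with the helicity weights of five massless
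particles. Multiply it by an invariant tensor of the gauge group, and symmetrize
it over identical bosons. The result is the five-point amplitude of a local gauge
invariant operator with five fields, each gauge boson being represented by a
field strength. The hermitian conjugate operator gives the complex conjugate
amplitude, up to a phase, for the antiparticles with reversed helicities.

At $v=0$ such an operator has no vertex with fewer than five legs. Its only
effect on five-point Born amplitudes is thus to add this polynomial. All our
operators contain at most one $\Phi$, so for $v\ne0$ their vertices have at least
four legs. This gives the last statement of the theorem.

\head{Suppression of the SM amplitudes}

Let $M_{\rm SM}$ be the set of unbroken SM amplitudes with a third generation
quark pair and either three gauge bosons, or two gauge bosons and a scalar.
Choose the reference momenta of the polarization vectors among the $k_i$. All
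denominators are then products of brackets, each of which divides some $s_{ij}$.
With
\[
D=\prod_{i<j}s_{ij},
\]
the product $D^nM_{\rm SM}$ is therefore a polynomial for some integer $n\geq1$.

$D$ is invariant under all permutations. It is positive on $\Omega$, where
exactly six of its factors are negative. Let $D_0$ be its maximum there, and put
\begin{equation}
M_m=\left[1-(D/D_0)^n\right]^mM_{\rm SM}.\label{suppress}
\end{equation}
The difference $M_m-M_{\rm SM}$ is $D^nM_{\rm SM}$ times a real polynomial in $D$.
It is thus polynomial, and it has the gauge, permutation and reality properties
of $M_{\rm SM}$. It is consequently the amplitude of a hermitian sum of local
operators. As $m\to\infty$, $M_m$ tends to zero uniformly on $\Omega$.

\head{Amplitudes of arbitrary shape}

Give positive helicity to all gauge bosons, in the all-outgoing convention, and
consider
\begin{equation}
\begin{array}{ll}
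S_0=[12]^2[34] & \text{for } q_R\,\bar Q+\text{scalar},\\
S_L=[12]^2\langle34\rangle[45]^2 & \text{for } Q\,\bar Q+\text{vector},\\
S_R=[12]^2\langle34\rangle[35]^2 & \text{for } q_R\,\bar q_R+\text{vector}.
\end{array}
\end{equation}
These factors have the required helicity weights and are symmetric under
$1\leftrightarrow2$. Their squared moduli are $s^2s_{34}$, $s^2s_{34}s_{45}^2$
and $s^2s_{34}s_{35}^2$, which do not vanish on $\Omega$. The colour factor is
$\delta_{ij}$ for the quarks, times $\delta^{ab}$ for two gluons.

Let $S$ be one of these factors and $f$ a continuous symmetric complex function.
By the Weierstrass approximation theorem there is a polynomial $P(s_{ij})$
arbitrarily close to $f/|S|$ on $\Omega$. It can be symmetrized under
$1\leftrightarrow2$. The amplitude $SP$ then approximates $f$ times the phase
$S/|S|$. This phase is common to all channels with the same helicities and drops
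out of the cross sections.

The conjugate operator involves gauge bosons of negative helicity, so it does
not interfere with $SP$. Its amplitude has the same modulus, with $k_3$ and $k_4$
exchanged. Since $f$ is symmetric, it simply doubles each of our cross sections.
We absorb this factor, together with the flux and colour factors, in $f$.

\head{Gluon-gluon collisions}

We can now give $x_q,w,u,r_q$ arbitrary continuous symmetric complex values,
with $|y_q|=|x_q|$. The choice $x_q=\sqrt{\sigma^q_H}$ reproduces the five scalar
and longitudinal cross sections, because of (\ref{A}) and (\ref{B}).

For the transverse ones, compute $A,B_q,C$ from (\ref{inv}) and let
$B_0=\min(B_t,B_b)$. Since both $N_q$ are positive semidefinite, we can write
\[
\begin{pmatrix}A&C\\C&B_0\end{pmatrix}
=\begin{pmatrix}\alpha&\beta\\ \beta&\delta\end{pmatrix}^2 ,
\]
where the positive square root is real and depends continuously on the matrix.
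Take
\begin{equation}
w=\alpha+i\beta,\qquad u=\beta+i\delta,\qquad r_q=\sqrt{B_q-B_0}.
\end{equation}
Then $|w|^2=A$, $|u|^2+|r_q|^2=B_q$ and ${\rm Re}\,(u^*w)=C$, as required.

\head{Photon-photon collisions}

We use the two initial structures $BB$ and $BW^I+W^IB$. Projected on two photons,
they give $c_W^2$ and $2s_Wc_W\delta^{I3}$.

For $q_R\bar Q$ and a scalar, couple the two final doublets to a singlet with the
first structure, and to a triplet with the second. Let $f_1,f_2$ be the
corresponding functions. The two states of a row of (\ref{table}) then have
amplitudes
\[
c_W^2f_1+2s_Wc_Wf_2\qquad\text{and}\qquad c_W^2f_1-2s_Wc_Wf_2,
\]
which can be chosen independently. For $q=t$ we give the neutral and charged
states the amplitudes $\sqrt{\sigma^t_H}$ and $\sqrt{\sigma_{W_L}}$. For $q=b$ we
give them $\sqrt{\sigma^b_H}$ and $0$.

For a final gauge boson we use the invariant couplings
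\begin{equation}
\begin{aligned}
BB&\to q_R\bar q_R\,B,\\
BW^I+W^IB&\to q_R\bar q_R\,W^I,\\
BW^I+W^IB&\to \varepsilon^{IJK}\,W^J\,(Q\bar Q)^K,
\end{aligned}\label{three}
\end{equation}
where $(Q\bar Q)^K$ is the triplet. With photon beams the first produces only
$B$ and the second only $W^3$. Together they give arbitrary $q_R\bar q_RZ_T$ and
$q_R\bar q_R\gamma$ amplitudes, for each $q$. The third produces only $W^\pm_T$,
and gives an arbitrary $\sigma_{W_T}$.

The amplitudes (\ref{three}) must still be symmetrized over the labels $1,2,5$.
The additional terms involve $P$ on the images of $\Omega$ under
$1\leftrightarrow5$ and $2\leftrightarrow5$. These images are compact, and they
are disjoint from $\Omega$ because $s_{12}<0$ on them. We apply the Weierstrass
theorem on the union, with the target function equal to zero on the images.
The additional terms are then arbitrarily small.

Finally, the operators with two gluons do not contribute to photon-photon
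collisions, and those without gluons do not contribute to gluon-gluon collisions.
All amplitudes are bounded on $\Omega$, so uniform approximation of the
amplitudes implies that of the cross sections. Theorem 2 is proved.

\section{DISCUSSION OF RESULTS}

The relations below are understood up to $O(v^2)$. They refer to gluon-gluon
collisions unless stated otherwise.

\head{A sum rule without polarization measurement}

Let $\sigma^q_Z=\sigma^q_{Z_L}+\sigma^q_{Z_T}$ and
$\sigma_W=\sigma_{W_L}+\sigma_{W_T}$. By (\ref{A}) and (\ref{B}), Higgs
production measures the longitudinal parts:
\begin{equation}
\sigma^q_{Z_T}=\sigma^q_Z-\sigma^q_H\ge0,\qquad
\sigma_{W_T}=\sigma_W-\sigma^t_H-\sigma^b_H\ge0.\label{sub}
\end{equation}
Inserting this in (\ref{C}) gives
\begin{equation}
\boxed{\;c_W^2\sum_{q=t,b}\sigma^q_Z
-s_W^2\sum_{q=t,b}\left(\sigma^q_\gamma+\sigma^q_H\right)
=(c_W^2-s_W^2)\,\sigma_W\;}\label{sumrule}
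\end{equation}
for any CSM conserving form factors. By Theorem 2, eqs.(\ref{D}), (\ref{sub}) and
(\ref{sumrule}) are all the constraints on the seven unpolarized cross sections.

As a check, the transverse SM cross sections share one kinematical factor
$\kappa$:
\begin{equation}
\sigma^q_{Z_T}=\frac{g^2}{c_W^2}\left[(g_L^q)^2+(g_R^q)^2\right]\kappa,\quad
\sigma^q_\gamma=2g^2s_W^2e_q^2\,\kappa,\quad
\sigma_{W_T}=\frac{g^2}{2}\kappa,\label{SM}
\end{equation}
where $e_q$ is the quark charge, $g^q_L=T^3_q-e_qs_W^2$ and $g^q_R=-e_qs_W^2$.
Each term on the left of (\ref{C}) equals $g^2\kappa(1/4-|e_q|s_W^2)$. Their sum
is $g^2\kappa(1/2-s_W^2)$, which equals the right-hand side.

\head{$t\bar tH$, $t\bar tZ$, $t\bar bW^-$}

Suppose from now on that $b_R$ is elementary and neglect its Yukawa coupling, so
that $\sigma^b_H=0$. Let $R_X$ be the ratio of a top channel cross section to its
SM value, the quantity plotted in \cite{R1}. Eqs.(\ref{A}) and (\ref{B}) become
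\begin{equation}
R_H=R_{Z_L}=R_{W_L}\quad(gg),\qquad R_H=R_{Z_L}\quad(\gamma\gamma).
\end{equation}
For $s_W^2=0.23$, eqs.(\ref{D}) and (\ref{SM}) give
\begin{equation}
\left|0.76\sqrt{R_{Z_T}}-0.43\sqrt{R_\gamma}\right|\le\sqrt{R_{W_T}}
\le0.76\sqrt{R_{Z_T}}+0.43\sqrt{R_\gamma}.
\end{equation}
For example, if $t\bar tZ_T$ and $t\bar t\gamma$ keep their SM rates, $R_{W_T}$
must lie between about $0.1$ and $1.4$.

If only the three unpolarized processes of \cite{R1} are measured, the complete
constraints are
\begin{equation}
\sigma^t_Z\ge\sigma^t_H,\quad\sigma_W\ge\sigma^t_H\quad(gg),\qquad
\sigma^t_Z\ge\sigma^t_H\quad(\gamma\gamma).\label{only}
\end{equation}
To see this for gluons, take any $\sigma^t_{Z_T},\sigma_{W_T}\geq0$ and choose
$s_W\sqrt{\sigma^t_\gamma}=c_W\sqrt{\sigma^t_{Z_T}}+\sqrt{\sigma_{W_T}/2}$.
Then (\ref{D}) holds for $q=t$, and the choice $B_b=B_t$ completes the data to a
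point of $K_{gg}$. Operators containing $b_R$ can be omitted from the
construction, since they are not needed for these three channels.

As long as (\ref{only}) holds, no rise, fall or ordering of the three unpolarized
curves over a finite energy range proves a CSM violation. In particular the
$\gamma\gamma\to t\bar bW$ rate is not constrained at all. A model independent
test has to compare the channels in the way described above.

\head{Form factors multiplying the SM vertices}

A factor $F(s)$ on the top-gluon vertex, with an unchanged bottom-gluon vertex,
already conflicts with (i). Consider the part of $gg\to t_R\bar b_LG^-$
proportional to the colour structure $\{T^a,T^b\}$. It receives no contribution
from the three-gluon vertex. When $\varepsilon_1$ is replaced by $k_1$, the
insertions along the top line telescope, as do those along the bottom line.
They leave a term proportional to
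\begin{equation}
(F-1)\,\bar u(k_3)\left[F\,\frac{\sla{\varepsilon}_2(\sla{k}_2+\sla{k}_3)}{s_{23}}
-\frac{(\sla{k}_2+\sla{k}_4)\sla{\varepsilon}_2}{s_{24}}\right]P_L\,v(k_4).
\end{equation}
The bracket has a pole at $s_{24}=0$ for every $F$, so the Ward identity requires
$F=1$. A similar obstruction for the $Htt$ vertex is treated in \cite{BPR}.

We therefore keep the gluon and photon vertices unchanged. We multiply the $Htt$,
$Zt_Lt_L$, $Zt_Rt_R$ and $Wtb$ vertices by positive functions $F_H,F_L,F_R,F_W$
of $s$, such as the test function of \cite{R1}. Each diagram contains exactly one
of these vertices. The vector current is conserved, so $Z_L$ emission involves
only the axial coupling at leading order. With $g_{L,R}=g^t_{L,R}$ and
$g_L-g_R=1/2$, the ratios are
\begin{equation}
\begin{aligned}
R_H&=F_H^2, & R_{Z_L}&=4(g_LF_L-g_RF_R)^2,\\
R_{W_L}=R_{W_T}&=F_W^2, & R_{Z_T}&=\frac{g_L^2F_L^2+g_R^2F_R^2}{g_L^2+g_R^2}.
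\end{aligned}
\end{equation}
Since $g_L>0>g_R$, the constraints (\ref{A}), (\ref{B}) and (\ref{C}) read
\begin{align}
F_H=F_W&=2(g_LF_L-g_RF_R),\label{F1}\\
g_L^2(F_L^2-1)+g_R^2(F_R^2-1)&=\tfrac12(c_W^2-s_W^2)(F_W^2-1).\label{F2}
\end{align}
A common factor $F\ne1$ satisfies (\ref{F1}) and the cancellation conditions of
\cite{R3}. It nevertheless violates (\ref{F2}), because $g_L^2+g_R^2\simeq0.14$
while $(c_W^2-s_W^2)/2\simeq0.27$.

If the top helicity is also measured, \emph{every} non-trivial set of such
factors is detected. In a CSM conserving model a right-handed top is accompanied
only by $B$ among the transverse bosons, so that
\[
c_W^2\,\sigma(t_R\bar t_RZ_T)=s_W^2\,\sigma(t_R\bar t_R\gamma).
\]
This forces $F_R=1$. Eq.(\ref{F1}) then gives $F_W-1=2g_L(F_L-1)$. If $F_L\ne1$,
eq.(\ref{F2}) reduces to
\[
g_L(F_L+1)=(c_W^2-s_W^2)\left[2g_L(F_L+1)-4g_R\right].
\]
This is impossible, since $g_R<0$ and $2(c_W^2-s_W^2)>1$ for $s_W^2<1/4$.
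Hence all four factors equal one.

By contrast, the effective top mass $m_tF(s)$ of \cite{R1}, used with unchanged
gauge vertices, multiplies $x_t$ and $y_t$ by $F$. Its cross sections stay in
$K_{gg}$.

\head{Size of a CSM violation}

A failure of (\ref{A}) or (\ref{B}) can be made quantitative without assuming any
model. Collect all the $H,Z_L,W^\pm_L$ amplitudes, with $\sigma^b_H$ again
arbitrary, in a vector $M$ of squared norm
\[
\sigma_{\rm tot}=\sum_q(\sigma^q_H+\sigma^q_{Z_L})+2\sigma_{W_L}.
\]
Let $\sigma_{\rm viol}$ be the squared distance from $M$ to the subspace described
by (\ref{table}), and put $h_q=\sqrt{\sigma^q_H}+\sqrt{\sigma^q_{Z_L}}$. Then
\begin{equation}
\sigma_{\rm viol}\ \ge\ \sigma_{\rm tot}
-\frac14\left(\sqrt{h_t^2+h_b^2}+2\sqrt{\sigma_{W_L}}\right)^2 .\label{viol}
\end{equation}
Indeed, a unit vector $e$ of this subspace has $q\bar qH$ and $q\bar qZ_L$
components of equal norm $\lambda_q$. Its $W^\pm_L$ components have total squared
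norm $2(\lambda_t^2+\lambda_b^2)$, so $\lambda_t^2+\lambda_b^2=1/4$. The
Cauchy-Schwarz inequality gives
\[
|e^\dagger M|\le\sum_q\lambda_qh_q+\sqrt{\sigma_{W_L}}
\le\tfrac12\sqrt{h_t^2+h_b^2}+\sqrt{\sigma_{W_L}} .
\]
Since $\sigma_{\rm viol}=\sigma_{\rm tot}-\max_e|e^\dagger M|^2$, eq.(\ref{viol})
follows. It is an equality when $\lambda_q\propto h_q$ and each component of $M$
is a non-negative multiple of the corresponding component of $e$. No better bound
can therefore be deduced from these rates.

\head{Other processes}

The derivation of $K_{gg}$ used only the fact that the initial state is an
electroweak singlet. Theorem 1 thus holds with the same domain when additional
hard gluons are emitted. It also holds for $e^-_Re^+_L$ collisions, which gives
model independent tests for the processes of \cite{R2}.

\section{CONCLUSIONS}

We have found the exact domain of CSM predictions for the production of a third
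generation quark pair and one boson. In gluon-gluon collisions it is given by the
linear relations (\ref{A}), (\ref{B}), (\ref{C}) and the triangle conditions
(\ref{D}). These imply the unpolarized sum rule (\ref{sumrule}). In
photon-photon collisions the only constraint is (\ref{A}). Distributions which
leave these domains by more than the $O(v^2)$ corrections exclude all CSM
conserving form factors at once. Symmetric distributions which stay inside are
reproduced, to any accuracy, by a local gauge invariant model.

The analysis is made at Born level in the effective vertices. It does not include
SM radiative corrections, light quark initial states in $pp$ collisions, or
experimental sensitivities, and the coefficient of the $O(v^2)$ terms depends on
the model. Theorem 2 concerns what follows from the gauge structure and the
Goldstone equivalence on a bounded kinematical region. It does not assert that
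every such effective Lagrangian has an ultraviolet completion. A specific
dynamics of compositeness may therefore occupy a smaller part of the domains
found here.

\end{document}
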